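\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\sE}{\mathsf E}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Area law for the disordered XY model]{An area law up to logarithms for the disordered XY model in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isotropic spin-$1/2$ XY model on $\Z^d$ with random ferromagnetic couplings and a random transversal field. For $d\ge2$ this is an interacting Bose gas. We prove that, on average over the uniform component of the field, the ground state entanglement entropy of a cube of side $\ell$ is $O(\ell^{d-1}\log^3\ell)$, uniformly in the volume. No spectral gap, localization property or restriction on the strength of the disorder is assumed. For Gibbs states the mutual information obeys the same bound, with $\min(\ell,\beta)$ inside the logarithm, and the entropy density is $O(\beta^{-1}\log^2\beta)$. The proof bounds entanglement by a classical mutual information in the path integral. This is then controlled by exchanging pieces of world lines between two copies of the system.
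\end{abstract}

\section{Introduction}

\subsection{Motivation: Beyond Free Fermions}

Abdul-Rahman and Stolz \cite{ARS} proved that the eigenstates of the XY chain in a random field satisfy an area law. Their proof has two inputs. The Jordan--Wigner transform maps the chain to free Fermions, and Anderson localization controls the resulting one-particle Hamiltonian. They point out that the first step works only in one dimension and that their method does not directly give bounds for Gibbs states. They also name the treatment of interacting models as a long term goal.

In dimension $d\ge2$ the XY model is itself interacting. It describes hard-core Bosons in a random potential, a standard model for disordered superfluids \cite{MHL,FWGF}. Without disorder and field its ground state has long range order \cite{KLS}. With disorder one expects a superfluid phase and a localized Bose glass phase, both gapless. An area law is predicted for the superfluid \cite{MG} and is seen in simulations of the clean model \cite{HR}.

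The general theorems in the literature do not reach this situation. The area laws of \cite{Hastings} and \cite{AAG} concern gapped chains and locally gapped frustration-free models in the plane, respectively. The bounds of \cite{Masanes,BC} assume information on the low energy density of states or on the specific heat. For Gibbs states, the mutual information per unit area is known to be $O(\beta)$ \cite{WVHC}, and $O(\beta^{2/3})$ up to logarithms \cite{KAA}, but both estimates diverge at zero temperature. For disordered systems the available proofs rest on localization. See \cite{PasturSlavin,EPS} and the recent survey \cite{PasturShamis} for free Fermions, and \cite{BW} for droplet states of the XXZ chain.

Here we prove an area law, up to a logarithmic factor, for the disordered XY model in every dimension and at every temperature, zero included. The proof does not need to know which phase the system is in. The only thermodynamic quantity that enters is the susceptibility with respect to a uniform field, and convexity makes this finite for almost every value of that field. To our knowledge, no bound of this order was previously available for the disordered model with $d\ge2$.

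\subsection{The Main Result}

Let $d\ge1$, $L\ge3$ and $\Lambda=(\Z/L\Z)^d$. On $\mathcal H=\bigotimes_{x\in\Lambda}\C^2$ consider
\begin{equation}\label{eq:H}
H=-\frac12\sum_{e=\{x,y\}}\mu_e\,(\sigma^X_x\sigma^X_y+\sigma^Y_x\sigma^Y_y)-\frac12\sum_{x\in\Lambda}(\nu_x+h)\,\sigma^Z_x ,
\end{equation}
where $e$ runs over the nearest neighbor edges and $h\in\R$ is a uniform field. The real random variables $\mu_e$ and $\nu_x$ are only required to satisfy
\begin{equation}\label{eq:assump}
0\le\mu_e\le1,\qquad\text{and the joint law of $(\mu,\nu)$ is translation invariant.}
\end{equation}
We write $\E$ for the disorder average. Throughout, $C$ denotes finite constants which depend only on $d$.

Let $Z(h)=\Tr e^{-\beta H}$ and $\rho_\beta=e^{-\beta H}/Z(h)$, and write $\mathcal S(\rho)=-\Tr\rho\log\rho$. The matrix elements of $\rho_\beta^{1/2}$ in the $\sigma^Z$-basis define a unit vector in $\mathcal H\otimes\mathcal H$, the canonical purification of $\rho_\beta$. For $A\subset\Lambda$, let $\mathcal E_\beta(A)$ be the entanglement entropy of this vector between the two copies of $A$ and the two copies of $A^c=\Lambda\setminus A$.

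This quantity dominates the entanglement of purification and the entanglement of formation of $\rho_\beta$ \cite{THLD}. Since mutual information decreases under partial traces, it also gives
\begin{equation}\label{eq:mutual}
\mathcal S(\Tr_{A^c}\rho_\beta)+\mathcal S(\Tr_A\rho_\beta)-\mathcal S(\rho_\beta)\le2\,\mathcal E_\beta(A).
\end{equation}
Put $\mathcal E_\infty(A)=\lim_{\beta\to\infty}\mathcal E_\beta(A)$. If the normalized ground state $\psi_0$ is non-degenerate, then $\rho_\beta^{1/2}\to|\psi_0\rangle\langle\psi_0|$, and so
\begin{equation}\label{eq:ground}
\mathcal E_\infty(A)=2\,\mathcal S\big(\Tr_{A^c}|\psi_0\rangle\langle\psi_0|\big).
\end{equation}
For each realization of the disorder this is the case for all but finitely many $h$; see Appendix~\ref{app:limit}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:assump}. Let $A\subset\Lambda$ be a cube of side $1\le\ell<L$, let $1\le\beta\le\infty$, and put $m=\min(\ell,\beta)$. Then, for every bounded interval $J\subset\R$,
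\begin{equation}\label{eq:main}
\int_J\E\,\mathcal E_\beta(A)\,dh\le C(1+|J|)\,\ell^{d-1}\log^3(2m).
\end{equation}
\end{thm}

We prove a more precise bound which holds at each $h$. Let $f(h)=(\beta|\Lambda|)^{-1}\log Z(h)$. For $\beta=\infty$ let $f(h)=-E_0(h)/|\Lambda|$, where $E_0(h)$ is the ground state energy. Define the susceptibility at resolution $s>0$ by
\begin{equation}\label{eq:chi}
\chi_s(h)=s^{-2}\,\E\big[f(h+s)+f(h-s)-2f(h)\big].
\end{equation}
The function $f$ is convex and its derivative increases from $-1/2$ to $1/2$. Hence $\chi_s$ is the convolution of a probability measure with the probability density $s^{-2}(s-|t|)_+$. In particular,
\begin{equation}\label{eq:chiint}
0\le\chi_s\le 1/s,\qquad\int_\R\chi_s(h)\,dh=1 .
\end{equation}
With $s(R)=4R^{-1}\log(2R)$, we will show that
\begin{equation}\label{eq:pointwise}
\E\,\mathcal E_\beta(A)\le C\,\ell^{d-1}\sum_{R\in\{1,2,4,\dots\},\ R\le m}\big(1+\chi_{s(R)}(h)\big)\log^2(2R).
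\end{equation}
Theorem~\ref{thm:main} follows by integrating \eqref{eq:pointwise} and using \eqref{eq:chiint}. The same method gives a quantitative form of the third law of thermodynamics.

\begin{thm}\label{thm:third}
Assume \eqref{eq:assump}. For $4\le\beta<\infty$ and every bounded interval $J$,
\begin{equation}
\int_J\frac{\E\,\mathcal S(\rho_\beta)}{|\Lambda|}\,dh\le C(1+|J|)\,\frac{\log^2\beta}{\beta}.
\end{equation}
\end{thm}

Both theorems are optimal up to the power of the logarithm. For decoupled spins, $\int_\R\mathcal S(\rho_\beta)\,dh=\pi^2|\Lambda|/(3\beta)$. If $\nu=0$, and $\mu_e=1$ in one lattice direction and $\mu_e=0$ in the others, then the ground state entanglement in large volume has order $\ell^{d-1}\log\ell$ for $|h|<2$ \cite{JinKorepin}. Some averaging over $h$ is also needed at this level of generality, since inhomogeneous XY chains in zero field can have ground states with extensive entanglement \cite{VRL}.

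We do not prove a strict area law. We also make no claim about individual highly excited eigenstates, which for $d\ge2$ are expected to obey a volume law. The proof does not cover anisotropic couplings or an added $\sigma^Z\sigma^Z$ interaction.

\subsection{Applications}

(i) For independent disorder, the integral over $h$ can be replaced by the exclusion of a null set. The following is derived from \eqref{eq:pointwise} in Appendix~\ref{app:limit}.

\begin{cor}\label{cor:iid}
Let $(\mu_e)$ and $(\nu_x)$ be independent i.i.d.\ families whose distributions do not depend on $L$, with $0\le\mu_e\le1$. For Lebesgue-almost every $h$, the ground state $\psi_0$ is almost surely non-degenerate for every $L$, and there is $C_h<\infty$ such that
\begin{equation}
\E\,\mathcal S\big(\Tr_{A^c}|\psi_0\rangle\langle\psi_0|\big)\le C_h\,\ell^{d-1}\log^3\ell
\end{equation}
for all cubes $A$ of side $\ell\ge2$ and all $L\ge\ell^2$.
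\end{cor}

The distributions are otherwise arbitrary. The corollary thus covers uniform or Bernoulli fields of any strength, diluted couplings, and the clean model in a uniform field.

(ii) Any deterministic choice of $\mu_e\in[0,1]$ and $\nu_x\in\R$ satisfies \eqref{eq:assump} after a uniformly random translation. In this case Theorem~\ref{thm:main} bounds the entanglement averaged over the position of the cube. This includes periodic and quasi-periodic fields.

(iii) By \eqref{eq:mutual}, the mutual information of the Gibbs state per unit area is $O(\log^3(2\beta))$, on average over $h$ and the disorder. For this model, and in this averaged sense, the powers of $\beta$ in \cite{WVHC,KAA} are replaced by a power of $\log\beta$.

\subsection{Notes on Content and Related Work}

Section~\ref{sec:lines} represents $e^{-\beta H}$ by world lines of Bosons. Two independent world line configurations differ along a system of loops. Exchanging the two configurations along part of a loop preserves their joint weight, but creates a defect at each end of that part. This is a continuous time form of the switching of double dimer loops \cite{Kenyon}, and is akin to the switching lemma for random currents \cite{Aizenman}. A representation of the XY model by perfect matchings was used by Bravyi and Gosset \cite{BG}.

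Section~\ref{sec:info} bounds entanglement by the classical mutual information between the state of the world lines at a fixed time and their history on a surface separating $A$ from $A^c$. The underlying inequality, Proposition~\ref{prop:info}, applies to any vector written as a mixture of non-negative product vectors. It is modeled on Wyner's common information \cite{Wyner} and is proved in Appendix~\ref{app:info} by complex interpolation, a familiar tool for entropy inequalities \cite{SBT}. An exchange argument then bounds the mutual information by the number of loop segments which run away from the surface. Positivity of the wave function alone could not give an area law \cite{ZAK}.

Section~\ref{sec:area} shows that long loop segments are rare. If there were many, exchanging them would produce a large difference in particle number or in current between the two copies. The first is limited by the susceptibility. The second is limited by a complex gauge transformation, in the spirit of \cite{MS,KT}. The link between world line displacements and such response coefficients is known from the winding number formula of Pollock and Ceperley \cite{PC}. Our use of the canonical purification follows \cite{KAA}.

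\section{Reduction of $H$ to World Lines} \label{sec:lines}

Until the end of Section~\ref{sec:proof} we take $1\le\beta<\infty$. The disorder is fixed except where $\E$ appears.

\subsection{World lines and sources}

Let $a_x=\frac12(\sigma_x^X-i\sigma_x^Y)$ and $n_x=a_x^*a_x$. For $e=\{x,y\}$ put $V_e=a_x^*a_y+a_y^*a_x$, so that $\|V_e\|=1$. We drop from $H$ a constant which is affine in $h$ and therefore affects neither $\rho_\beta$ nor $\chi_s$. Then
\begin{equation}
H=-\sum_e\mu_eV_e-\sum_x(\nu_x+h)\,n_x .
\end{equation}

Let $\T=\R/\beta\Z$, and give $\Lambda\times\T$ the $\ell^\infty$-distance. A \emph{configuration} $\omega$ is a right-continuous function $n_x(t)\in\{0,1\}$ on $\Lambda\times\T$ which changes only through finitely many \emph{hops}, at distinct times. In a hop one particle moves along an edge to an empty site. The Dyson expansion of $e^{-\beta H}$ in the operators $V_e$ shows that $Z=Z(h)$ is the total mass of the measure
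\begin{equation}\label{eq:W}
W(d\omega)=\exp\Big(\sum_x(\nu_x+h)\int_\T n_x(t)\,dt\Big)\prod_{\text{hops }(e,t)}\mu_e\,dt .
\end{equation}
Put $\sP=W/Z$.

Let $\tau=\beta/M$, where $M$ is the smallest multiple of $4$ with $\tau\le1/(8d)$. Then $\tau\ge1/(12d)$. The points of $\G=\Lambda\times(\tau\Z/\beta\Z)$ are called \emph{grid points}. The region between two successive grid times is a \emph{slab}. We discard the null set on which a hop occurs at a grid time.

For $F\subset\G$, a configuration \emph{with sources} $F$ is defined as before, except that $n_x$ also changes its value at time $t$ for each $(x,t)\in F$. Formula \eqref{eq:W} defines a measure $W_F$ on these configurations. Its mass is the trace of $e^{-\beta H}$ with $\sigma_x^X$ inserted at time $t$ for each $(x,t)\in F$.

Let $\Phi_0(\omega)=\sum_x\int_\T n_x(t)\,dt$. For $j=1,\dots,d$, let $\Phi_j(\omega)$ be the number of hops in the positive $j$-direction minus the number in the negative $j$-direction. Thus $\Phi=(\Phi_0,\dots,\Phi_d)$ is the total displacement of the world lines in time and space.

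\begin{lem}\label{lem:trace}
(a) For all $F\subset\G$, $s\in\R$ and $1\le j\le d$,
\begin{equation}
\int e^{s\Phi_0}\,dW_F\le Z(h+s),\qquad\int e^{s\Phi_j}\,dW_F\le Z\,e^{\beta|\Lambda|(\cosh s-1)}.
\end{equation}
In particular, $W_F$ has mass at most $Z$.

(b) Given a slab and $k$ distinct edges, the $\sP$-probability that each of these edges carries a hop in the slab is at most $\tau^k$.
\end{lem}

\begin{proof}
Let $K$ be self-adjoint, let $\|B_i\|\le1$, and let $t_i\ge0$ with $\sum_it_i=\beta$. H\"older's inequality for Schatten norms, with exponents $\beta/t_i$, gives
\begin{equation}\label{eq:holder}
\Big|\Tr\prod_iB_ie^{-t_iK}\Big|\le\Tr e^{-\beta K}.
\end{equation}
The factor $e^{s\Phi_0}$ replaces $h$ by $h+s$, so the first bound follows from \eqref{eq:holder}.

The factor $e^{s\Phi_j}$ multiplies the two hopping terms on each edge in direction $j$ by $e^{s}$ and $e^{-s}$. It replaces $H$ by $K+iK'$, where $K$ and $K'$ are self-adjoint and
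\[
K=H-(\cosh s-1)\sum_{e\text{ in direction }j}\mu_eV_e\ \ge\ H-(\cosh s-1)|\Lambda| .
\]
Expand each factor $e^{-\tau(K+iK')}$ by the Lie product formula. The exponentials of $iK'$ are unitary, so \eqref{eq:holder} bounds the trace by $\Tr e^{-\beta K}$. This gives the second bound.

The probability in (b) is at most the expected product of the numbers of hops on the $k$ edges in the slab. This expectation is $Z^{-1}$ times the integral, over $k$ times in the slab, of the trace of $e^{-\beta H}$ with the operators $\mu_eV_e$ inserted at those times. By \eqref{eq:holder} the integrand is at most $Z$.
\end{proof}

\subsection{Two copies and their loops}

Let $\omega$ and $\omega'$ be independent with law $\sP$. We write $\sP$ and $\sE$ also for their joint law and expectation. Almost surely all their hop times are distinct.

Consider the set of points $(x,t)$ with $n_x(t)\ne n'_x(t)$. It is a union of vertical segments and full time circles. At a hop of either copy along $\{x,y\}$, exactly one segment begins or ends at $x$, and exactly one begins or ends at $y$. Join these two segment ends by the edge $\{x,y\}$. In this way the set of disagreement becomes a family of disjoint closed \emph{loops}, and every hop lies on a loop.

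Regard a configuration as a sum of world lines, oriented forward in time. The difference $\omega-\omega'$ has no boundary and is carried by the loops, so it orients them. A vertical segment points forward in time exactly when it is occupied in $\omega$.

Cut the loops at all grid points lying on them. The resulting closed pieces are called \emph{steps}; a loop without grid points counts as a single step. Each step lies in one slab. At each grid point on a loop exactly two step ends meet, one from above and one from below.

An \emph{arc} $\alpha$ is a sequence of distinct consecutive steps of a loop, starting and ending at grid points and carrying the orientation of the loop. Its \emph{displacement} $D(\alpha)=(D_0,\dots,D_d)$ is the sum of the increments in time and space along it. Arcs are called \emph{disjoint} if they have no step in common.

Call a grid point $p$ \emph{$R$-bad} if some step with an end at $p$ contains a point at distance at least $R$ from $p$.

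\begin{lem}\label{lem:bad}
For $R\ge1$ and $p\in\G$, the probability that $p$ is $R$-bad is at most $2^{1-R}$.
\end{lem}

\begin{proof}
Since $\tau<1$, a bad point $p=(x,t)$ requires a self-avoiding path of $k=\lceil R\rceil$ edges from $x$, each carrying a hop of $\omega$ or $\omega'$ in the same slab adjacent to $p$. There are two such slabs, at most $(2d)^k$ paths, and $2^k$ ways to assign the edges to the two copies. By Lemma~\ref{lem:trace}(b) the probability is at most $2(4d\tau)^k\le2^{1-k}$.
\end{proof}

To \emph{flip} a set $\mathcal F$ of steps means to exchange the values $n_x(t)$ and $n'_x(t)$ along these steps. Each hop on a flipped step then passes to the other copy, with the same edge, direction and time. Indeed, near that hop we exchange all values at $x$ and $y$ that differ. The result is a pair $(\tilde\omega,\tilde\omega')$ of configurations which both have the sources
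\begin{equation}\label{eq:F}
F=\{p\in\G:\text{exactly one of the two step ends at $p$ is flipped}\}.
\end{equation}
A flip does not change the steps as unoriented sets. Flipping an arc $\alpha$ replaces $(\omega,\omega')$ by $(\omega-\alpha,\omega'+\alpha)$, and therefore changes $\Phi(\omega)-\Phi(\omega')$ by $-2D(\alpha)$.

\begin{lem}\label{lem:flip}
Let a measurable rule assign to $(\omega,\omega')$ a set of steps to be flipped, and a label $\mathcal M$ from a finite set which determines the source set $F=F(\mathcal M)$. If the map $(\omega,\omega')\mapsto(\tilde\omega,\tilde\omega',\mathcal M)$ is injective, then for every measurable $g\ge0$,
\begin{equation}
\sE\,g(\tilde\omega,\tilde\omega',\mathcal M)\le Z^{-2}\sum_{\mathcal M}\iint g(\xi,\xi',\mathcal M)\,W_{F(\mathcal M)}(d\xi)\,W_{F(\mathcal M)}(d\xi').
\end{equation}
\end{lem}

\begin{proof}
Describe a pair by the ordered list of all its hop times, together with finitely many discrete data: the initial values and the edge, direction and copy of each hop. The measure $W_F\otimes W_F$ has a density with respect to Lebesgue measure on the times and counting measure on the data. By \eqref{eq:W} this density depends only on $n+n'$ and on the edges of the hops. A flip preserves the times and the density. For a fixed list of times, the claim is thus an inequality between finite sums, and it follows from injectivity.
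\end{proof}

\section{Entanglement Entropy and Mutual Information}\label{sec:info}

\subsection{Non-negative vectors}

For a random variable $X$ with finitely many values and an arbitrary random variable $\gamma$, the mutual information is
\[
I(X;\gamma)=\sE\log\frac{\sP(X\,|\,\gamma)}{\sP(X)} .
\]

\begin{proposition}\label{prop:info}
Let $\psi(S,T)$ be a finite matrix with $\sum_{S,T}\psi(S,T)^2=1$. Suppose that
\begin{equation}\label{eq:mixture}
\psi(S,T)=\int u_\gamma(S)\,v_\gamma(T)\,\lambda(d\gamma)
\end{equation}
with a $\sigma$-finite measure $\lambda$ and measurable $u,v\ge0$. Let $X=(S,T)$ and $\gamma$ have the joint law
\begin{equation}\label{eq:joint}
\psi(S,T)\,u_\gamma(S)\,v_\gamma(T)\,\lambda(d\gamma).
\end{equation}
Then $\mathcal S(\psi\psi^t)\le2\,I(X;\gamma)$.
\end{proposition}

The proof is in Appendix~\ref{app:info}. To apply the proposition, put $X=(n(0),n(\beta/2))$ and
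\[
\psi(X)=Z^{-1/2}\,\langle n(\beta/2)|\,e^{-\beta H/2}\,|n(0)\rangle .
\]
Let $S$ and $T$ be the restrictions of $X$ to $A$ and $A^c$. Then $\mathcal S(\psi\psi^t)=\mathcal E_\beta(A)$. Call $\Lambda\times(0,\beta/2)$ the \emph{upper half}. The number $Z^{1/2}\psi(X)$ is the total weight of the world lines in the upper half with boundary values $X$. Since $H$ is real and symmetric, it is also the corresponding weight in the lower half.

Let $\partial A$ be the set of endpoints of the edges joining $A$ to $A^c$. Write $|t|_*=\dist(t,\{0,\beta/2\})$, and let $t_*\ge\ell/2$ be the largest multiple of $\tau$ not exceeding $\ell$. Put $\mathcal T=\{0<t<\beta/2:|t|_*\le t_*\}$ and
\begin{equation}\label{eq:Gamma}
\Gamma=(\partial A\times\mathcal T)\ \cup\ (A\times\{t_*,\,\beta/2-t_*\}).
\end{equation}
The second part, the \emph{caps}, is omitted if $t_*\ge\beta/4$. Let $\gamma$ consist of the hops between $A$ and $A^c$ at times in $\mathcal T$, with their edges, directions and times, together with the values of $n$ on the caps.

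Given $\gamma$, the world lines in $A\times\mathcal T$ and those in the rest of the upper half can be chosen independently, and the weight \eqref{eq:W} factorizes. The first part sees the boundary values only through $S$, and the second only through $T$. This gives a representation \eqref{eq:mixture}, where $\lambda$ is counting measure times the factors $\mu_e\,dt$ of the hops in $\gamma$. The lower half contributes one more factor $\psi(X)$, so \eqref{eq:joint} is the law of $(X,\gamma)$ under $\sP$. Finally, $\gamma$ is a function of the restriction $\omega_\Gamma$ of $\omega$ to $\Gamma$. Hence
\begin{equation}\label{eq:EI}
\mathcal E_\beta(A)\le2\,I(X;\omega_\Gamma).
\end{equation}

\subsection{Exchanging the two copies on a surface}

In this subsection $\Gamma$ may be any finite union of points and vertical intervals in the upper half. Let $U$ be a set of grid points in the upper half which contains $\Gamma\cap\G$.

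Let $\mathcal F$ be the smallest set of steps with the following two properties. It contains every step which meets $\Gamma$, and whenever it contains one of the steps ending at a point of $U$, it also contains the other. All steps of $\mathcal F$ lie between the times $0$ and $\beta/2$. The set $F$ given by \eqref{eq:F} is disjoint from $U$.

\begin{lem}\label{lem:exchange}
For any numbers $\varepsilon_p\in[0,1]$, $p\in\G$,
\begin{equation}
I(X;\omega_\Gamma)\le2\sum_{p\in\G}\varepsilon_p+2\,\sE\sum_{p\in F}\log\frac1{\varepsilon_p}.
\end{equation}
\end{lem}

\begin{proof}
For $F'\subset\G$ put $\varepsilon_{F'}=\prod_{p\in F'}\varepsilon_p$, and let $Q=Z^{-1}\sum_{F'}\varepsilon_{F'}W_{F'}$. By Lemma~\ref{lem:trace}(a), the total mass of $Q$ satisfies
\[
|Q|\le\prod_p(1+\varepsilon_p)\le\exp\sum_p\varepsilon_p .
\]
For a configuration $\xi$ with sources, let $X(\xi)$ be the limits of $\xi$ at times $0$ and $\beta/2$ taken from the lower half. Write $Q(X)$ for the mass of $\{\xi:X(\xi)=X\}$. Fix a version of $\sP(X\,|\,\omega_\Gamma)$ which is a probability distribution in $X$ for every value of $\omega_\Gamma$.

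Flip $\mathcal F$. Nothing changes in the lower half, while the two copies are exchanged everywhere on $\Gamma$. Thus $X(\tilde\omega)=X(\omega)$ and $\tilde\omega'_\Gamma=\omega_\Gamma$. The set $\mathcal F$ depends only on the unoriented steps, so it can be read off from $(\tilde\omega,\tilde\omega')$, and the flip is injective. Lemma~\ref{lem:flip}, with the label $F$, gives
\[
\sE\Big[\varepsilon_F^2\,\frac{\sP(X\,|\,\omega_\Gamma)}{Q(X)}\Big]
\le\iint\frac{\sP(X(\xi)\,|\,\xi'_\Gamma)}{Q(X(\xi))}\,Q(d\xi)\,Q(d\xi')\le|Q| .
\]
In the last step we used that the integral over $\xi$ is at most $\sum_X\sP(X\,|\,\xi'_\Gamma)=1$. We also have $\sE[Q(X)/\sP(X)]\le|Q|$. Apply Jensen's inequality to both bounds and add the results. This yields $I(X;\omega_\Gamma)+2\,\sE\log\varepsilon_F\le2\log|Q|$.
\end{proof}

\section{An Area Law for Ground and Gibbs States}\label{sec:area}

\subsection{Long arcs are rare}

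For $0\le j\le d$ and $R\ge1$, let $K_j^\pm(R)$ be the largest size of a family of disjoint arcs $\alpha$ with $\pm D_j(\alpha)\ge R$.

\begin{lem}\label{lem:arcs}
For all $R\ge1$ and $0\le j\le d$,
\begin{equation}
\E\,\sE\,K_j^\pm(R)\le C\,\beta|\Lambda|\,\frac{\log(2R)}{R^2}\,\big(1+\chi_{s(R)}(h)\big).
\end{equation}
\end{lem}

\begin{proof}
Interchanging $\omega$ and $\omega'$ reverses all loops, so it suffices to treat $K=K_j^-(R)$. Choose a family of $K$ such arcs by a fixed measurable rule, and flip them. Then
\begin{equation}\label{eq:gain}
\Phi_j(\tilde\omega)-\Phi_j(\tilde\omega')\ge\Phi_j(\omega)-\Phi_j(\omega')+2RK .
\end{equation}
An end of an arc is specified by a grid point and a side, above or below. Let the label $\mathcal M\subset\G\times\{\text{above},\text{below}\}$ be the set of the $2K$ ends of the chosen arcs. The sources are the grid points with exactly one marked side. Each flipped arc is recovered by starting at a mark and following the unoriented steps until a step arrives at a mark. Hence the map to $(\tilde\omega,\tilde\omega',\mathcal M)$ is injective.

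Let $s,\varepsilon>0$. Use \eqref{eq:gain} and apply Lemma~\ref{lem:flip} with $g=\varepsilon^{|\mathcal M|}e^{s(\Phi_j(\xi)-\Phi_j(\xi'))}$. By Lemma~\ref{lem:trace}(a),
\begin{equation}\label{eq:expmoment}
\sE\Big[\varepsilon^{2K}e^{2sRK}\,e^{s(\Phi_j(\omega)-\Phi_j(\omega'))}\Big]\le(1+\varepsilon)^{2|\G|}\,e^{\Theta_j},
\end{equation}
where
\[
\Theta_0=\log\frac{Z(h+s)Z(h-s)}{Z(h)^2},\qquad\Theta_j=2\beta|\Lambda|(\cosh s-1)\quad(j\ge1).
\]
The variable $\Phi_j(\omega)-\Phi_j(\omega')$ has mean zero. Jensen's inequality therefore turns \eqref{eq:expmoment} into
\[
2\Big(sR-\log\frac1\varepsilon\Big)\,\sE K\le2\varepsilon|\G|+\Theta_j .
\]
Choose $\varepsilon=(2R)^{-2}$ and $s=s(R)$, noting that $s(R)\le3$. The left side becomes $4\log(2R)\,\sE K$. On the right side we have $|\G|\le C\beta|\Lambda|$, $\E\,\Theta_0=s^2\beta|\Lambda|\chi_s(h)$, and $\Theta_j\le Cs^2\beta|\Lambda|$ for $j\ge1$. The claim follows.
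\end{proof}

We need a local version of this bound. Let $R\ge1$ be an integer, and let $B$ be a closed ball of radius $3R$ around a grid point. Let $\mathcal N_R(B)$ be the largest size of a family of disjoint arcs contained in $B$ with $\max_j|D_j|\ge R$.

The torus $\Lambda\times\T$ contains at least $\beta|\Lambda|/(14R)^{d+1}$ disjoint translates of $B$ by grid vectors. To see this, use a spacing between $6R$ and $7R$ in each direction, or a single position if the torus is shorter than $7R$ in that direction. The sum of $\mathcal N_R$ over these translates is at most $\sum_{j,\pm}K_j^\pm(R)$. By \eqref{eq:assump} and invariance under time translations, the terms of this sum have the same average. Hence
\begin{equation}\label{eq:local}
\E\,\sE\,\mathcal N_R(B)\le C\,R^{d-1}\log(2R)\,\big(1+\chi_{s(R)}(h)\big).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

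It suffices to prove \eqref{eq:pointwise}. Take $\Gamma$ from \eqref{eq:Gamma}. Let $U$ consist of the grid points in the upper half within distance $m$ of $\Gamma$. Put
\[
r(p)=\dist\big(p,\,\partial A\times\{0,\beta/2\}\big),\qquad\varepsilon_p=(2+r(p))^{-d-2}.
\]
We have $|\partial A|\le C\ell^{d-1}$, and a ball of radius $r$ contains at most $C(1+r)^{d+1}$ grid points. Thus $\sum_p\varepsilon_p\le C\ell^{d-1}$. By \eqref{eq:EI} and Lemma~\ref{lem:exchange},
\begin{equation}\label{eq:reduce}
\mathcal E_\beta(A)\le C\ell^{d-1}+C\,\sE\sum_{p\in F}\log(2+r(p)).
\end{equation}

We first compare $r(p)$ with the distance from $p$ to $\Gamma$. Every $q=(x,t)\in\Gamma$ satisfies $r(q)\le2|t|_*$ and $|t|_*\le m$. A point $p\in\G\setminus U$ either lies outside the upper half or has distance more than $m$ from $\Gamma$. In both cases $\dist(p,q)\ge|t|_*$, so $r(p)\le\dist(p,q)+r(q)\le3\dist(p,q)$. Therefore
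\begin{equation}\label{eq:geometry}
r(p)\le3\dist(p,\Gamma)\qquad\text{for all }p\in\G\setminus U.
\end{equation}

Next we attach a piece of loop to each source. Starting from $p\in F$, follow the flipped step at $p$ and continue along its loop. By the definition of $\mathcal F$, we pass through grid points $p=p_0,p_1,\dots,p_k$, with $k\ge0$ and $p_1,\dots,p_k\in U$, until the step leaving $p_k$ is the first to meet $\Gamma$. Call these points and the $k$ steps between them the \emph{chain} of $p$. A chain runs from a point outside $U$ to a step meeting $\Gamma$, and has neither such a point nor such a step in its interior. Consequently, chains of distinct sources have no step and no grid point in common.

We split the sum in \eqref{eq:reduce} into three cases.

\smallskip
\textbf{Case 1: $\dist(p,\Gamma)<2$.} Here $r(p)<6$ by \eqref{eq:geometry}. There are at most $C\ell^{d-1}$ such grid points, so they contribute at most $C\ell^{d-1}$.

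\smallskip
\textbf{Case 2: $\dist(p,\Gamma)\ge2m$.} The flipped step at $p$ either meets $\Gamma$ or ends in $U$. It therefore contains a point within distance $m$ of $\Gamma$, and $p$ is $\frac12\dist(p,\Gamma)$-bad. By Lemma~\ref{lem:bad} and \eqref{eq:geometry}, the expected contribution of these points is at most
\[
\sum_{p\in\G}2^{1-r(p)/6}\log(2+r(p))\le C\ell^{d-1}.
\]

\smallskip
\textbf{Case 3: $2R\le\dist(p,\Gamma)<4R$ with $R\in\{1,2,4,\dots\}$, $R\le m$.} These ranges cover all remaining sources. By \eqref{eq:geometry}, $r(p)<12R$. Since $R\le\ell$, the set $\{r<12R\}$ is covered by at most $C(\ell/R)^{d-1}$ balls of radius $R$ around grid points. Let $p$ lie in one of these balls, and let $B$ be the concentric ball of radius $3R$.

Let $i$ be the first index in the chain of $p$ such that $\dist(p_i,p)\ge R$ or $p_i$ is $R$-bad. Such an index exists. Otherwise the step leaving $p_k$ would stay at distance less than $2R$ from $p$, and could not meet $\Gamma$.

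If $\dist(p_i,p)\ge R$, then the steps from $p_0$ to $p_i$ form an arc in $B$ with $\max_j|D_j|\ge R$. If not, then $p_i$ is an $R$-bad point in $B$. Distinct sources give disjoint arcs or distinct bad points. So the number of these sources in the ball of radius $R$ is at most $\mathcal N_R(B)$ plus the number of $R$-bad points in $B$. By Lemma~\ref{lem:bad}, the latter has expectation at most $CR^{d+1}2^{-R}\le C$.

Each of these sources has $\log(2+r(p))\le C\log(2R)$. Using \eqref{eq:local} and summing over the covering balls, we find that the averaged contribution of the scale $R$ is at most
\[
C\,\Big(\frac{\ell}{R}\Big)^{d-1}R^{d-1}\log^2(2R)\,\big(1+\chi_{s(R)}(h)\big).
\]

\smallskip
Adding the three cases proves \eqref{eq:pointwise} for $\beta<\infty$. Now let $\beta\to\infty$ with $L$, $\ell$ and $h$ fixed. For $\beta\ge\ell$, the sum in \eqref{eq:pointwise} runs over a fixed finite set of scales. Both $\mathcal E_\beta(A)$ and the second differences in \eqref{eq:chi} converge boundedly. This gives \eqref{eq:pointwise} for $\beta=\infty$ and completes the proof. \qed

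\subsection{Proof of Theorem~\ref{thm:third}}

Use the same $X$ and $\psi$, but now with $S=n(0)$ and $T=n(\beta/2)$. Then $\psi\psi^t=\rho_\beta$. The identity $e^{-\beta H/2}=e^{-\beta H/4}e^{-\beta H/4}$ is a representation \eqref{eq:mixture} with $\gamma=n(\beta/4)$. By Proposition~\ref{prop:info},
\[
\mathcal S(\rho_\beta)\le2\,I(X;\omega_\Gamma),\qquad\Gamma=\Lambda\times\{\beta/4\}\subset\G.
\]
Let $U$ be the set of all grid points in the upper half, so that $F\subset\Lambda\times\{0,\beta/2\}$. From each $p\in F$, follow the flipped steps to the first grid point on $\Gamma$. This gives disjoint arcs with $|D_0|=\beta/4$. Hence $|F|\le K_0^+(\beta/4)+K_0^-(\beta/4)$.

Apply Lemma~\ref{lem:exchange} with $\varepsilon_p=1/\beta$ on $\Lambda\times\{0,\beta/2\}$ and $\varepsilon_p=0$ elsewhere. Together with Lemma~\ref{lem:arcs}, this gives
\[
\E\,\mathcal S(\rho_\beta)\le\frac{8|\Lambda|}{\beta}+4\log\beta\;\E\,\sE|F|\le C|\Lambda|\,\frac{\log^2\beta}{\beta}\,\big(1+\chi_{s(\beta/4)}(h)\big).
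\]
Integrate over $J$ and use \eqref{eq:chiint}. \qed

\appendix

\section{Non-Degeneracy and the Infinite Volume Limit}\label{app:limit}

Fix the disorder and delete the edges with $\mu_e=0$. Then $H$ is a sum of commuting Hamiltonians, one for each connected component. On a component, hops connect any two states with the same particle number. By the Perron--Frobenius theorem, the lowest eigenvalue in each particle number sector is simple. These eigenvalues are affine functions of $h$ with distinct slopes. So the ground state of $H$ is non-degenerate for all but finitely many $h$. By Fubini's theorem, for almost every $h$ it is almost surely non-degenerate for every $L$.

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Take $\beta=\infty$, and put $g_L(h)=\E[f(h)-f(0)]$ on the torus of side $L$. This function is convex, and $|g_L(h)|\le|h|/2$.

Adding or removing one edge changes the ground state energy by at most $1$. A torus of side $LL'$ is turned into $(L')^d$ independent tori of side $L$ by adding or removing at most $2dL^{d-1}(L')^d$ edges. Hence $|g_{LL'}-g_L|\le4d/L$, and so $|g_L-g_{L'}|\le4d/L+4d/L'$. It follows that $g_L$ converges to a convex function $g$, and that $|g_L-g|\le4d/L$.

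At almost every $h$ the convex function $g$ has a second order expansion. Since $g$ is also Lipschitz, at such a point
\[
\kappa(h):=\sup_{s>0}s^{-2}\big(g(h+s)+g(h-s)-2g(h)\big)<\infty .
\]
For $1\le R\le\ell$ we have $s(R)\ge1/\ell$. Thus, for $L\ge\ell^2$,
\[
\chi_{s(R)}(h)\le\kappa(h)+\frac{16d}{L\,s(R)^2}\le\kappa(h)+16d .
\]
The corollary now follows from \eqref{eq:pointwise} and \eqref{eq:ground}.
\end{proof}

\section{Entanglement of Non-Negative Vectors}\label{app:info}

We prove Proposition~\ref{prop:info}. Here $\sP$ and $\sE$ refer to the law \eqref{eq:joint}, and $\|\cdot\|_p$ denotes the Schatten norm.

After discarding a $\lambda$-null set, we may assume that $u_\gamma(S)v_\gamma(T)>0$ implies $\psi(S,T)>0$. The values of $\gamma$ at which its density under \eqref{eq:joint} vanishes then contribute nothing to \eqref{eq:mixture}, and we discard them too. Absorbing that density into $u$, we may assume that $\lambda$ is the law of $\gamma$. Then $\sP(S,T\,|\,\gamma)=\psi(S,T)u_\gamma(S)v_\gamma(T)$.

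\smallskip
\textbf{Step 1: Interpolation.} Define the unit vectors $\hat u_\gamma(S)=\sP(S\,|\,\gamma)^{1/2}$ and $\hat v_\gamma(T)=\sP(T\,|\,\gamma)^{1/2}$. They have the same supports as $u_\gamma$ and $v_\gamma$. Where $u_\gamma(S)v_\gamma(T)>0$, put
\begin{equation}\label{eq:ratio}
y=\frac{u_\gamma(S)v_\gamma(T)}{\hat u_\gamma(S)\hat v_\gamma(T)}=\frac{\sP(S,T\,|\,\gamma)}{\psi(S,T)\sqrt{\sP(S\,|\,\gamma)\,\sP(T\,|\,\gamma)}}\le\frac1{\psi(S,T)} .
\end{equation}
The Cauchy--Schwarz inequality gives $\sE(1/y)\le1$. Together with \eqref{eq:ratio}, this shows that $\log y$ is integrable. Consider the matrices
\[
\Psi_w(S,T)=\int u_\gamma(S)v_\gamma(T)\,y^{-w}\,\lambda(d\gamma),\qquad-1\le\operatorname{Re}w\le1,
\]
where the integrand is zero if $uv=0$. The integrand is dominated by $uv/\psi+\hat u\hat v$. Hence $\Psi_w$ is bounded and continuous on this strip and analytic in its interior. Moreover $\Psi_0=\psi$.

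If $\operatorname{Re}w=1$, the integrand is the tensor product of the unit vectors $u_\gamma^{1-w}\hat u_\gamma^{w}$ and $v_\gamma^{1-w}\hat v_\gamma^{w}$, so $\|\Psi_w\|_1\le1$. If $\operatorname{Re}w=-t$ with $0<t\le1$, taking absolute values in each entry gives $\|\Psi_w\|_2\le\|\Psi_{-t}\|_2$.

We now use the three lines theorem for Schatten norms \cite[Chapter~2]{Simon}. It states that if a bounded analytic matrix function on a strip has $p_0$-norm at most $M_0$ on one boundary line and $p_1$-norm at most $M_1$ on the other, then at the fraction $\theta$ of the way across its $p$-norm is at most $M_0^{1-\theta}M_1^\theta$, where $1/p=(1-\theta)/p_0+\theta/p_1$. With $\theta=t/(1+t)$ and $p=2/(1+\theta)$ we obtain
\begin{equation}\label{eq:interp}
\log\|\psi\|_p\le(1-\theta)\log\|\Psi_{-t}\|_2 .
\end{equation}

Let $t\downarrow0$. If $\lambda_i$ are the eigenvalues of $\psi\psi^t$, the left side of \eqref{eq:interp} equals
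\[
\frac{1+\theta}2\log\sum_i\lambda_i^{1/(1+\theta)}=\frac t2\,\mathcal S(\psi\psi^t)+o(t).
\]
By dominated convergence, the right side equals
\[
t\sum_{S,T}\psi(S,T)\int u_\gamma(S)v_\gamma(T)\log y\;\lambda(d\gamma)+o(t)=t\,\sE\log y+o(t).
\]
Since $\sP(S,T)=\psi(S,T)^2$, formula \eqref{eq:ratio} now gives
\begin{equation}\label{eq:sharp}
\mathcal S(\psi\psi^t)\le2\,\sE\log y=I(X;\gamma)+I(S;T\,|\,\gamma).
\end{equation}

\smallskip
\textbf{Step 2: Reflection.} Let $\gamma'$ be a second copy of $\gamma$, conditionally independent of $\gamma$ given $X$. The joint law of $(X,\gamma,\gamma')$ is
\[
u_\gamma(S)u_{\gamma'}(S)\;v_\gamma(T)v_{\gamma'}(T)\;\lambda(d\gamma)\,\lambda(d\gamma').
\]
So $S$ and $T$ are conditionally independent given $(\gamma,\gamma')$. The chain rule for mutual information yields
\[
I(S;T\,|\,\gamma)\le I(S;T,\gamma'\,|\,\gamma)=I(S;\gamma'\,|\,\gamma)\le I(X;\gamma'\,|\,\gamma).
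\]
Because $\gamma$ and $\gamma'$ are conditionally independent given $X$, the last term equals $I(X;\gamma')-I(\gamma;\gamma')$, which is at most $I(X;\gamma)$. Together with \eqref{eq:sharp}, this proves the proposition. \qed

\end{document}
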